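\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\les}{\lessapprox}
\newcommand{\de}{\delta}
\newcommand{\e}{\epsilon}

\begin{document}
\title[Incidences for quasi-product sets]{A short proof of the incidence estimate for quasi-product sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce the Demeter--O'Regan incidence estimate for quasi-product sets of tubes directly from the Furstenberg set theorem, by locating the maximum of one continuous function on a triangle. There is no induction on scales. The two-ends inequality of Wang and Wu, on which the original proof rests, is not used and comes out as a by-product. We also correct the exponent of one Katz--Tao constant, in a range where the stated one is too small.
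\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
Let $\cD_\de$ be the grid of $\de$-squares in $[0,1]^2$, and let $\#$ denote cardinality. The symbols $\lesssim$ and $\sim$ hide constants independent of $\de$. The symbols $\les$ and $\approx$ hide factors that are $O_\upsilon(\de^{-\upsilon})$ for every $\upsilon>0$.

A $\de$-tube is a $\de\times 1$ rectangle. Squares are identified with their centers, and parallel tubes with the offsets of their axes. Sets of directions and families of parallel tubes are always $\de$-separated.

\begin{definition}
Let $A$ be a finite $\de$-separated set. It is a $(\de,s,C)$-set if $\#(A\cap B)\le Cr^s\#A$ for all balls $B$ of radius $r\ge\de$. It is a $(\de,s,C)$-KT set if $\#(A\cap B)\le C(r/\de)^s$ for all such balls. These are the Frostman and the Katz--Tao conditions.
\end{definition}

\subsection{Incidence estimates}
\begin{definition}
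A family $\T$ of $\de$-tubes is a $(\de,s,d,K_1,K_2)$-quasi-product set if its directions form a $(\de,s,K_1)$-KT set and its tubes in any one direction form a $(\de,d,K_2)$-KT set.
\end{definition}

A shading $Y$ assigns to each $T\in\T$ a set $Y(T)\subset\cD_\de$ of squares meeting $T$. The union of these sets is denoted by $Y(\T)$. Our goal is the following estimate.

\begin{theorem}\label{main}
Let $0<s,d<1$ and $K_1,K_2,K_3\ge1$. Put
\[
\sigma=\min\{s+d,2-s-d\},\qquad \alpha=\min\Big\{3,2+\frac ds\Big\},
\]
\[
\kappa=\begin{cases}1/3&\text{if }s\le d\text{ or }s+d\ge1,\\ 1/\alpha&\text{otherwise.}\end{cases}
\]
If $\T$ is a $(\de,s,d,K_1,K_2)$-quasi-product set and every $Y(T)$ is a $(\de,\sigma,K_3)$-KT set, then
\begin{equation}\label{eq:main}
\sum_{T\in\T}\#Y(T)\les K_3^{\kappa}(K_1K_2)^{1-\frac1\alpha}(\de^{-s-d}\#\T)^{\frac1\alpha}\,\#Y(\T)^{1-\frac1\alpha}.
\end{equation}
\end{theorem}

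This is the main theorem of Demeter and O'Regan \cite[Theorem 1.3]{DO25}, with one necessary correction. They state it with $K_3^{1/3}$ in all cases. That differs from \eqref{eq:main} only when $s>d$, $s+d<1$ and $K_3$ is large, and there it is false. Indeed, a single fully shaded tube has $K_1=K_2=1$ and $K_3\sim\de^{s+d-1}$, so \eqref{eq:main} reads $1\les K_3^{\kappa-1/\alpha}$. Hence in this range $\kappa$ cannot be smaller than $1/\alpha$, which exceeds $1/3$. The discrepancy comes from the bound $\#Y(T)\lesssim\de^{-s-d}$ used in \cite[Section 3]{DO25}, which omits a factor $K_3$.

The case $s+d=1$, $s\le d$ is due to Demeter and Wang \cite{DW25}. The known route to the general case has three stages.
\begin{enumerate}[(1)]
\item The Furstenberg set theorem gives a dichotomy for rich squares \cite[Theorem 5.4]{DW25}.
\item Wang and Wu \cite{WW24,WW25} combine this dichotomy with a broad-narrow reduction and an induction on scales to obtain their two-ends inequality.
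\item Demeter and O'Regan remove the two-ends hypothesis by a second induction on scales. They use random rigid motions and partition lemmas to track $\#\T$, $K_1$ and $K_2$.
\end{enumerate}
O'Regan, Wu and Yi \cite{OWY26} have since simplified the proof of the two-ends inequality and extended it to curves. Their argument still inducts on scales, and it uses a Katz--Tao incidence bound alongside a Furstenberg estimate.

We bypass all three stages. Apart from basic properties of Shannon entropy, we quote only the result from which that route starts. It was proved by Ren and Wang, building on work of Orponen and Shmerkin \cite{OS26a}. A dyadic $\rho$-tube is the union of the lines $y=\theta x+c$ with $(\theta,c)$ in a square of $\cD_\rho$, and is identified with that square.

\begin{theorem}[{\cite[Theorem 4.1]{RW23}}]\label{RW}
Let $0<\lambda\le1$, $0<\tau\le2$ and
\[
\gamma(\lambda,\tau)=\min\Big\{\tau,\frac{\lambda+\tau}2,1\Big\}.
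\]
For every $\e>0$ there is $\eta>0$ such that the following holds for all small enough dyadic $\rho$ and all $M\ge 1$. Let $\cP\subset\cD_\rho$ be a nonempty $(\rho,\tau,\rho^{-\eta})$-set. For each $Q\in\cP$ let $\cT(Q)$ be a $(\rho,\lambda,\rho^{-\eta})$-set of dyadic $\rho$-tubes meeting $Q$, with $M\le\#\cT(Q)<2M$. Then
\[
\#\bigcup_{Q\in\cP}\cT(Q)\ge\rho^{-\gamma(\lambda,\tau)+\e}M.
\]
\end{theorem}

An input of this depth is to be expected. By Elekes' argument \cite{Ele97}, the case $s=d$ of Theorem \ref{main} already gives a discretized sum-product estimate with exponent $5/4$. However, Theorem \ref{RW} requires two Frostman conditions, and Theorem \ref{main} supplies neither. The three stages above are spent on closing this gap.

Here is how we close it. Let $\de^{-n(a,b)}$ be the typical number of tubes that run lengthwise through a $\de^a\times\de^{a+b}$ rectangle and are shaded there. Let $\de^{-m(a)}$ be the typical number of segments of length $\de^a$ needed to cover one $Y(T)$. The quasi-product hypothesis bounds $n(a,b)$, and for $\alpha=3$ the conclusion is a bound for $2n(1,0)+m(1)$. We maximize a variant of
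\[
2n(a,b)+m(a)+(s+d)(a+2b).
\]
Comparing the maximum with the values at $(a-w,b)$ shows that the points are not concentrated. Comparing it with the values at $(a-w,b+w)$ shows that the directions are not concentrated. Theorem \ref{RW} then forces $m(a)=0$ at the maximum, and the bound for $n(a,b)$ finishes the proof.

Several ingredients are borrowed. Limiting branching functions for point-line pairs were used by Cohen, Pohoata and Zakharov \cite{CPZ24}. Lemma \ref{KT} is a Katz--Tao form of Theorem \ref{RW}, of a kind found in \cite{WW25} and \cite[Theorem 1.4]{OS26b}. We prove it by the usual decomposition of a branching function according to slope \cite{SW25,OS26a}. The two comparisons correspond to two of the rescalings in the induction of \cite{WW25}. Obtaining non-concentration from maximality is the idea behind Wolff's two-ends reduction \cite{Wol95}. The new step is Proposition \ref{max}.

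\section{Auxiliary results}\label{sec:aux}

In this section $\de$ runs through a sequence tending to $0$. For each $\de$ we are given a family $\T$ of $O(\de^{-2})$ tubes and a shading $Y$, with a nonempty set of incidences
\[
\Omega_0=\{(T,p):T\in\T,\ p\in Y(T)\}.
\]
We assume that the axis of each tube is the graph of a function $\ell(z)=\theta z+c$ with $|\theta|\le1$.

\subsection{Rectangles}
A \emph{variable} is a function on $\Omega_0$, one for each $\de$. Examples are $T$, $p$, $\theta$, and the abscissa $x$ of the center of $p$. We write $U\succeq V$ if $V$ takes $O(1)$ values on each fiber of $U$, and $U\simeq V$ if also $V\succeq U$.

Let $[z]_a=\de^a\lfloor\de^{-a}z\rfloor$. For $(a,b)$ in the triangle $\triangle=\{a,b\ge0,\ a+b\le1\}$ define
\[
X_a=[x]_a,\qquad\Theta_b=[\theta]_b,\qquad R_{a,b}=\big(X_a,\Theta_b,[\ell(X_a)]_{a+b}\big).
\]
Thus $R_{a,b}$ records the $\de^a\times\de^{a+b}$ rectangle around $p$ that points along $T$.

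\begin{lemma}\label{geom}
Let $(a,b),(a',b')\in\triangle$.
\begin{enumerate}[(i)]
\item If $a'\le a$ and $a'+b'\le a+b$, then $(R_{a,b},\Theta_{b'})\succeq R_{a',b'}$. In particular $R_{a,b}\succeq R_{a',b}$ whenever $a'\le a$.
\item If $|a-a'|,|b-b'|\le\eta$, then $R_{a',b'}$ takes $O(\de^{-4\eta})$ values on each fiber of $R_{a,b}$.
\item $(T,R_{a,b})\simeq(T,X_a)$ and $R_{1,0}\simeq p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\ell$ is affine with slope $\theta$,
\[
\ell(X_{a'})=[\ell(X_a)]_{a+b}+\Theta_{b'}(X_{a'}-X_a)+O\big(\de^{a+b}+\de^{b'+\min\{a,a'\}}\big).
\]
In (i) there are $O(1)$ choices for $X_{a'}$, and the error is $O(\de^{a'+b'})$. In (ii) there are $O(\de^{-2\eta})$ choices for $(X_{a'},\Theta_{b'})$, and the error is $O(\de^{a'+b'-2\eta})$. For (iii), note that $R_{a,b}$ is a function of $(T,X_a)$, that $p$ lies within $O(\de)$ of $(X_1,\ell(X_1))$, and that $\Theta_0$ takes at most three values.
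\end{proof}

\subsection{Entropy}
Call a variable $V$ \emph{admissible} if $V\simeq W$ for some finite tuple $W$ of variables of the form $T$, $X_a$, $\Theta_b$, $R_{a,b}$. One pigeonholing makes all admissible variables uniform.

\begin{lemma}\label{unif}
Along a subsequence there are sets $\Omega\subset\Omega_0$ with $\#\Omega\approx\#\Omega_0$ and the following property. Let $\mu$ be the uniform probability measure on $\Omega$. For each admissible $V$ there is a number $H(V)$, independent of $\de$, such that
\begin{equation}\label{eq:unif}
\#V(\Omega)\approx\de^{-H(V)},\qquad\max_v\mu(V=v)\approx\de^{H(V)}.
\end{equation}
The value of $H$ on a tuple is continuous in the parameters of the tuple.
\end{lemma}
\begin{proof}
List the tuples with rational parameters as $V_1,V_2,\dots$. Sort the elements of $\Omega_0$ by the dyadic sizes of their fibers under the $V_i$ with $i\le\log\log(1/\de)$. There are $\les1$ classes, and we let $\Omega$ be the largest.

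Fix $i$. The fibers of $V_i$ in $\Omega_0$ that meet $\Omega$ have comparable sizes, so
\[
1\le\#V_i(\Omega)\cdot\max_v\mu(V_i=v)\lesssim\#\Omega_0/\#\Omega\les1.
\]
Pass to a diagonal subsequence along which $\log_{1/\de}\#V_i(\Omega)$ converges for every $i$. This gives \eqref{eq:unif} for the $V_i$.

By Lemma \ref{geom}(ii), moving the parameters of a tuple by at most $\eta$ changes both left-hand sides in \eqref{eq:unif} by a factor $\lesssim\de^{-O(\eta)}$. This gives \eqref{eq:unif} for real parameters, as well as continuity. Passing to an equivalent variable changes both quantities by a bounded factor.
\end{proof}

The Shannon entropy of $V$ under $\mu$ lies between $-\log\max_v\mu(V=v)$ and $\log\#V(\Omega)$. After division by $\log(1/\de)$ it therefore tends to $H(V)$. Write $H(U\mid V)=H(U,V)-H(V)\ge0$ whenever both terms are defined. We use two rules.
\begin{enumerate}[(H1)]
\item If $U$ takes $\les\de^{-\beta}$ values on each fiber of $V$, then $H(U\mid V)\le\beta$.
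\item If $V\succeq W$, then $H(V)\ge H(W)$ and $H(U\mid V)\le H(U\mid W)$.
\end{enumerate}
The last inequality holds because conditioning reduces Shannon entropy. The others follow from \eqref{eq:unif}.

Define the continuous functions
\[
g(a,b)=H(R_{a,b}),\qquad n(a,b)=H(T\mid R_{a,b}),\qquad m(a)=H(X_a\mid T).
\]
As $a$ increases, $g$ and $m$ are nondecreasing and $n$ is nonincreasing. Also $m(0)=0$, and $m$ is $1$-Lipschitz by (H1). Lemma \ref{geom}(iii) gives the double counting identity
\begin{equation}\label{eq:double}
g(a,b)+n(a,b)=H(T)+m(a).
\end{equation}

\subsection{The Furstenberg estimate inside a rectangle}
We first translate Theorem \ref{RW} into this notation.

\begin{lemma}\label{Frost}
Let $(a,b),(a+h,b)\in\triangle$ with $h>0$, and let $0<\lambda\le1$, $0\le\tau\le2$. Suppose that for $0\le w\le h$
\[
g(a+w,b)-g(a,b)\ge\tau w,\qquad H(\Theta_{b+w}\mid R_{a+h,b})\ge\lambda w.
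\]
Then $n(a,b)-n(a+h,b)\ge\gamma(\lambda,\tau)h$.
\end{lemma}
\begin{proof}
For $\tau=0$ this is the monotonicity of $n$, so let $\tau>0$.

\smallskip\noindent
Step 1. (Rescaling) Write $R=R_{a,b}$ and
\[
\bar x=\frac{x-X_a}{\de^a},\quad
\bar\theta=\frac{\theta-\Theta_b}{2\de^b},\quad
\bar c=\frac{\ell(X_a)-[\ell(X_a)]_{a+b}}{2\de^{a+b}},\quad
\bar y=\bar\theta\bar x+\bar c.
\]
All four numbers lie in $[0,1)$. For $0\le w\le h$ let $P_w$ and $L_w$ be the half-open dyadic squares with side in $(\de^w/2,\de^w]$ that contain $(\bar x,\bar y)$ and $(\bar\theta,\bar c)$, respectively. Put $P=P_h$ and $L=L_h$, and call their side $\rho$. The dyadic tube $L$ meets the square $P$. We claim that
\begin{equation}\label{eq:dict}
\begin{gathered}
(R,P_w)\simeq R_{a+w,b},\qquad (R,P,L_w)\simeq(R_{a+h,b},\Theta_{b+w}),\\
(R,L)\simeq(R,R_{a,b+h}).
\end{gathered}
\end{equation}
The first relation follows from $R_{a+w,b}\succeq R$ and the formula
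\[
\ell(X_{a+w})=[\ell(X_a)]_{a+b}+\Theta_b(X_{a+w}-X_a)+2\de^{a+b}\bar y+O(\de^{a+b+w}).
\]
The second follows from the first and from $\bar c=\bar y-\bar\theta\bar x$. The third is immediate from the definitions. In particular all these variables are admissible.

\smallskip\noindent
Step 2. (Choosing one rectangle) Take $V=(R,P,L)$, then $V=(R,P)$, then $V=R$. Each time, delete from $\Omega$ the fibers of $V$ whose remaining measure is less than $1/(4\#V(\Omega))$. Each round removes measure at most $1/4$, and it keeps or removes whole fibers of the earlier variables. So the surviving set $\Omega'$ has measure at least $1/4$, and for each of the three $V$ all nonempty fibers in $\Omega'$ have measure $\approx\de^{H(V)}$.

On $\Omega'$ the variable $R$ takes $\approx\de^{-H(R)}$ values, while $(R,L)$ takes $\les\de^{-H(R,L)}$ values. Hence some nonempty fiber $\Omega''$ of $R$ in $\Omega'$ satisfies
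\begin{equation}\label{eq:few}
\#L(\Omega'')\les\de^{-H(L\mid R)}.
\end{equation}
Let $\cP=P(\Omega'')$, and for $Q\in\cP$ let $\cT(Q)=L(\Omega''\cap\{P=Q\})$. Comparing the measures of fibers gives
\[
\#\cP\approx\de^{-H(P\mid R)},\qquad\#\cT(Q)\approx\de^{-H(L\mid R,P)}.
\]

\smallskip\noindent
Step 3. (The Frostman conditions) Fix $w$, and bound the fibers of $(R,P_w)$ and $(R,P,L_w)$ by \eqref{eq:unif}. The same comparison shows that the fractions of $\cP$ and of $\cT(Q)$ inside any one ball of radius $\de^w$ are, respectively,
\[
\les\de^{H(P_w\mid R)}\le\de^{\tau w}\qquad\text{and}\qquad\les\de^{H(L_w\mid R,P)}\le\de^{\lambda w}.
\]
Here we used \eqref{eq:dict} and the hypotheses.

Fix $\e>0$ and take $\eta$ from Theorem \ref{RW}. Apply these bounds for finitely many $w$ that cut $[0,h]$ into intervals of length at most $\eta h/4$. It follows that $\cP$ is a $(\rho,\tau,C)$-set and each $\cT(Q)$ is a $(\rho,\lambda,C)$-set, with $C\les\rho^{-\eta/2}$. This remains true if we keep only the $Q$ with $\#\cT(Q)$ in the most popular dyadic range. For small $\de$ we may now apply Theorem \ref{RW} and compare with \eqref{eq:few}. Letting $\de\to0$ and then $\e\to0$, we get
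\[
H(L\mid R)-H(L\mid R,P)\ge\gamma(\lambda,\tau)h.
\]

\smallskip\noindent
Step 4. (Returning to $T$) Since $L$ is a function of $(R,T)$, rule (H2) gives
\begin{align*}
n(a,b)-n(a+h,b)&=H(T\mid R)-H(T\mid R,P)=H(P\mid R)-H(P\mid R,T)\\
&\ge H(P\mid R)-H(P\mid R,L)=H(L\mid R)-H(L\mid R,P).\qedhere
\end{align*}
\end{proof}

We need the version in which the points obey a Katz--Tao condition.

\begin{lemma}\label{KT}
Let $(a,b)\in\triangle$, $0<h\le a$, $0<\lambda\le1$ and $0<\tau\le2$. Suppose that for $0\le w\le h$
\[
g(a,b)-g(a-w,b)\le\tau w,\qquad H(\Theta_{b+w}\mid R_{a,b})\ge\lambda w.
\]
Then
\[
m(a)-m(a-h)\le\max\Big\{0,\frac{\tau-\lambda}2,\tau-1\Big\}h.
\]
\end{lemma}
\begin{proof}
The maximum in the conclusion equals $\phi(\tau):=\tau-\gamma(\lambda,\tau)$, and $\phi$ is nondecreasing. Fix an integer $J\ge1$. For $0\le j\le J$ put $\tau_j=j\tau/J$, and let $a_j$ minimize $z\mapsto g(z,b)-\tau_jz$ on $[a-h,a]$. We may take $a_0=a-h$ by monotonicity, and $a_J=a$ by hypothesis. With $h_j=a_{j+1}-a_j$, minimality gives
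\[
\tau_jh_j\le g(a_{j+1},b)-g(a_j,b)\le\tau_{j+1}h_j,
\]
so $h_j\ge0$. For $0\le w\le h_j$, minimality and (H2) give
\[
g(a_j+w,b)-g(a_j,b)\ge\tau_jw,\qquad
H(\Theta_{b+w}\mid R_{a_{j+1},b})\ge H(\Theta_{b+w}\mid R_{a,b})\ge\lambda w.
\]
By Lemma \ref{Frost}, $n(a_j,b)-n(a_{j+1},b)\ge\gamma(\lambda,\tau_j)h_j$. Then by \eqref{eq:double}
\[
m(a_{j+1})-m(a_j)\le\big(\tau_{j+1}-\gamma(\lambda,\tau_j)\big)h_j\le\big(\phi(\tau)+\tau/J\big)h_j.
\]
Sum over $j$ and let $J\to\infty$.
\end{proof}

\section{Estimates for the number of incidences}

We begin with the maximum principle, in the setting of Section \ref{sec:aux}. It assumes nothing about the spacing of the tubes.

\begin{proposition}\label{max}
Let $0<t<2$, $\sigma=\min\{t,2-t\}$ and $k_3\ge0$. Suppose that
\begin{equation}\label{eq:shade}
m(1)-m(z)\le k_3+\sigma(1-z)\qquad\text{for }0\le z\le1.
\end{equation}
Then there is $(a,b)\in\triangle$ with $m(a)=0$ and
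\begin{equation}\label{eq:max}
2n(1,0)+m(1)\le k_3+2n(a,b)+t(a+2b-1).
\end{equation}
\end{proposition}
\begin{proof}
Let
\[
\tilde m(a)=\min_{0\le z\le a}\big(m(z)+\sigma(a-z)\big).
\]
This function is continuous, $\tilde m\le m$, and $\tilde m(1)\ge m(1)-k_3$ by \eqref{eq:shade}. (If $t=1$ then $\tilde m=m$.) Fix $0<\e<\sigma/2$, and let $(a,b)$ maximize
\[
F(a,b)=2n(a,b)+\tilde m(a)+t(a+2b)-2\e a
\]
on $\triangle$. It suffices to show that $m(a)=0$. Indeed, $F(1,0)\le F(a,b)$ then gives \eqref{eq:max} up to an error $2\e$, and we take a limit point of $(a,b)$ as $\e\to0$.

Suppose that $m(a)>0$. Put
\[
u=\sup_{0<w\le a}\frac{m(a)-m(a-w)}w\in(0,1],\qquad v=\min\{u,\sigma\}.
\]
For $z\le a$ we have $\tilde m(a)\le m(z)+\sigma(a-z)$ and $\tilde m(a)\le m(a)\le m(z)+u(a-z)$. Hence, for $z\le a-w\le a$,
\[
\tilde m(a)\le m(z)+v(a-z)\le m(z)+\sigma(a-w-z)+vw.
\]
Minimizing over $z$ gives
\begin{equation}\label{eq:slope}
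\tilde m(a)-\tilde m(a-w)\le vw\qquad\text{for }0\le w\le a.
\end{equation}

\smallskip\noindent
Step 1. (Points) From $F(a-w,b)\le F(a,b)$ and \eqref{eq:slope} we get
\[
n(a-w,b)-n(a,b)\le\Big(\frac{t+v}2-\e\Big)w.
\]
By \eqref{eq:double} and the definition of $u$,
\[
g(a,b)-g(a-w,b)\le\tau w,\qquad\text{where }\tau=u+\frac{t+v}2-\e.
\]

\smallskip\noindent
Step 2. (Directions) From $F(a-w,b+w)\le F(a,b)$ and \eqref{eq:slope} we get
\[
n(a,b)-n(a-w,b+w)\ge\lambda w,\qquad\text{where }\lambda=\frac{t-v}2+\e.
\]
The variable $\Theta_{b+w}$ is a function of $T$, and $(R_{a,b},\Theta_{b+w})\succeq R_{a-w,b+w}$ by Lemma \ref{geom}(i). So by (H2)
\begin{align*}
H(\Theta_{b+w}\mid R_{a,b})&=H(T\mid R_{a,b})-H(T\mid R_{a,b},\Theta_{b+w})\\
&\ge n(a,b)-n(a-w,b+w)\ge\lambda w.
\end{align*}

\smallskip\noindent
Step 3. (Contradiction) Since $v\le\sigma\le t$ and $t+\sigma\le2$, we have $0<\lambda\le1$ and $0<\tau\le2$. Moreover
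\[
\frac{\tau-\lambda}2=\frac{u+v}2-\e\le u-\e,\qquad\tau-1\le u-\e.
\]
Lemma \ref{KT} now gives $m(a)-m(a-h)\le\max\{0,u-\e\}h$ for all $0<h\le a$. Thus $u\le\max\{0,u-\e\}$, which is impossible because $u>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $t=s+d$ and $I=\sum_{T}\#Y(T)$. Raised to the power $\alpha$, inequality \eqref{eq:main} becomes
\begin{equation}\label{eq:goal}
\Big(\frac I{\#Y(\T)}\Big)^{\alpha-1}\frac I{\#\T}\les(K_1K_2)^{\alpha-1}K_3^{\alpha\kappa}\de^{-t}.
\end{equation}
We discard the unshaded tubes, which leaves $O(\de^{-2})$ tubes. We may assume $K_i\lesssim\de^{-1}$, since larger values impose no condition. After discarding at most half of the incidences and possibly swapping the coordinates, we may assume that all slopes lie in $[-1,1]$.

If \eqref{eq:goal} is false, it fails by a fixed power of $\de$ along a sequence of configurations with $\de\to0$. Pass to a subsequence along which Lemma \ref{unif} holds and $K_1K_2\approx\de^{-k}$, $K_3\approx\de^{-k_3}$ for some $k,k_3\ge0$. We have $I\approx\#\Omega\approx\de^{-H(T,p)}$, $\#Y(\T)\ge\#p(\Omega)$ and $\#\T\ge\#T(\Omega)$. So by Lemma \ref{geom}(iii)
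\begin{equation}\label{eq:avg}
\frac I{\#Y(\T)}\les\de^{-n(1,0)},\qquad\frac I{\#\T}\les\de^{-m(1)}.
\end{equation}
We therefore reach a contradiction once we prove
\begin{equation}\label{eq:exp}
(\alpha-1)n(1,0)+m(1)\le(\alpha-1)k+\alpha\kappa k_3+t.
\end{equation}

Given $T$ and $X_z$, the square $p$ lies in a ball of radius $O(\de^z)$, so it takes $\lesssim K_3\de^{-\sigma(1-z)}$ values. By (H1), condition \eqref{eq:shade} holds. Let $(a,b)$ be the point provided by Proposition \ref{max}.

Given $R_{a,b}$, the slope of $T$ lies in an interval of length $\de^b$. For each slope, the offset of $T$ lies in an interval of length $\lesssim\de^{a+b}$. By the quasi-product hypothesis and (H1),
\[
n(a,b)\le k+s(1-b)+d(1-a-b).
\]
Substituting this in \eqref{eq:max} gives
\begin{equation}\label{eq:first}
2n(1,0)+m(1)\le2k+k_3+t+(s-d)a.
\end{equation}
If $s\le d$, then $\alpha=3$ and $\alpha\kappa=1$, and \eqref{eq:exp} follows.

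Now let $s>d$. Since $m(a)=0$, we also have
\begin{equation}\label{eq:second}
m(1)\le t(1-a)+k_3',\qquad\text{where }k_3'=\begin{cases}0&\text{if }t\ge1,\\k_3&\text{if }t<1.\end{cases}
\end{equation}
For $t\ge1$ this holds because $m$ is $1$-Lipschitz, and for $t<1$ it is \eqref{eq:shade}. Average \eqref{eq:first} and \eqref{eq:second} with the weights
\[
q=\frac t{2s}=\frac{\alpha-1}2\qquad\text{and}\qquad1-q=\frac{s-d}{2s}.
\]
The terms containing $a$ cancel, and we obtain
\[
(\alpha-1)n(1,0)+m(1)\le(\alpha-1)k+qk_3+(1-q)k_3'+t.
\]
For $t<1$ this is \eqref{eq:exp}, as $\alpha\kappa=1$. For $t\ge1$ it implies \eqref{eq:exp}, as $q\le\alpha/3$.
\end{proof}

The quasi-product structure served only to bound $n(a,b)$. A different bound gives the two-ends inequality \cite[Theorem 1.5]{WW25}. Below, tubes have slopes in $[-1,1]$ and are identified with $\de$-separated points $(\theta,c)$.

\begin{corollary}[Wang--Wu]
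Let $0<t<2$, $\sigma=\min\{t,2-t\}$, $0<\e_2<\e_1<1$ and $K,K_3\ge1$. Let $\T$ be a $(\de,t,K)$-KT set. Suppose that each $Y(T)$ is a $(\de,\sigma,K_3)$-KT set of $\sim M$ squares, and has at most a $\de^{\e_2}$ fraction of its squares in any ball of radius $\de^{\e_1}$. Then
\[
M^{1/2}\sum_{T\in\T}\#Y(T)\les KK_3^{1/2}\de^{-\frac t2(1+\e_1)}\#Y(\T).
\]
\end{corollary}
\begin{proof}
Take a sequence of counterexamples as before, with $K\approx\de^{-k}$ and $K_3\approx\de^{-k_3}$. Given $R_{a,b}$, the point $(\theta,c)$ lies in a ball of radius $O(\de^b)$, so $n(a,b)\le k+t(1-b)$. Proposition \ref{max} gives $a$ with $m(a)=0$ and
\[
2n(1,0)+m(1)\le2k+k_3+t(1+a).
\]
Each fiber of $(T,X_{\e_1})$ has measure $\les\de^{\e_2}/\#\T\les\de^{\e_2+H(T)}$. Thus $m(\e_1)\ge\e_2>0$, which forces $a<\e_1$. Now \eqref{eq:avg} and $I\sim M\#\T$ give the stated bound along the sequence, a contradiction.
\end{proof}

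\begin{remark}
Suppose instead that every $r\times r'$ rectangle with $r,r'\ge\de$, in any orientation, contains at most $K(\sqrt{rr'}/\de)^t$ of the points $(\theta,c)$. Then $2n(a,b)\le2k+t(2-a-2b)$. With no two-ends hypothesis, \eqref{eq:max} and \eqref{eq:avg} give
\[
I^3\les K^2K_3\,\de^{-t}\,\#\T\,\#Y(\T)^2.
\]
This is the dual form of the rectangular estimate \cite[Theorem 1.5]{DO25}. See also \cite[Theorem 4.4]{OWY26}.
\end{remark}

\end{document}
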